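\documentclass[a4paper, oneside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\kn}{\widetilde{\delta}}
\newcommand{\dlog}{\overline{\log}}

\begin{document}

\title{$p$-Selmer groups, Kurihara numbers and the reciprocity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

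\begin{abstract}
We give a short proof of Sakamoto's theorem, conjectured by Kurihara, that the
$p$-Selmer group of an elliptic curve over $\bQ$ is determined by any minimal
non-vanishing Kurihara number. The proof pairs Kato's derivative classes modulo
$p$ with two Selmer classes. It uses no structure theory of Kolyvagin or Stark
systems, and it is the same for all odd $p$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Special values of $L$-functions are expected to govern Selmer groups. Kurihara
conjectured in \cite{Kur14} a very concrete form of this principle: the dimension
of the $p$-Selmer group $\Sel(\bQ,E[p])$ of an elliptic curve $E/\bQ$ can be read
off from finitely many modular symbols. This conjecture is the main theorem of
Sakamoto's paper \cite{Sak22}. Our purpose is to give a simpler proof of it.

We begin by fixing the setting. Throughout, $E/\bQ$ is an elliptic curve and
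$p\geq 3$ is a prime such that
\begin{itemize}
\item[(a)] $E$ has good reduction at $p$,
\item[(b)] the map $\Gal(\overline{\bQ}/\bQ)\longrightarrow\mathrm{Aut}(E[p])$ is onto,
\item[(c)] $p\nmid\#E(\bF_p)$.
\end{itemize}
Let $\cP$ be the set of primes $\ell\equiv 1\pmod p$ of good reduction with
$E(\bF_\ell)[p]\cong\bF_p$. Let $\cN$ be the set of square-free products of primes
in $\cP$, including $1$, and let $\nu(d)$ be the number of prime factors of
$d\in\cN$. For each $\ell\in\cP$ choose a primitive root $h_\ell$ modulo $\ell$,
and define $\dlog_\ell\colon(\bZ/\ell)^\times\to\bF_p$ by $h_\ell^i\mapsto i$. With
$f=\sum a_kq^k$ the newform of $E$ and $\Omega_E^+$ the real N\'eron period, the
\emph{Kurihara number} of $d\in\cN$ is
\[
\kn_d:=\sum_{a\in(\bZ/d)^\times}\frac{\mathrm{Re}([a/d])}{\Omega_E^+}
\prod_{\ell\mid d}\dlog_\ell(a)\in\bF_p,
\qquad
[a/d]:=2\pi\sqrt{-1}\int_{\sqrt{-1}\infty}^{a/d}f(z)\,\mathrm{d}z .
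\]
The rational numbers $\mathrm{Re}([a/d])/\Omega_E^+$ are $p$-integral under our
hypotheses (see \cite{Ste,Kur14}).

\begin{definition}[\cite{Kur14}]
An integer $d\in\cN$ is \emph{$\delta$-minimal} if $d$ is the one and only positive
divisor $e$ of $d$ with $\kn_e\neq0$.
\end{definition}

\begin{theorem}[{\cite[Conjecture 2]{Kur14}, \cite[Theorem 1.5]{Sak22}}]\label{thm:main}
If $d\in\cN$ is $\delta$-minimal, then the localization map
\begin{equation}\label{eq:loc}
\Sel(\bQ,E[p])\longrightarrow\bigoplus_{\ell\mid d}E(\bQ_\ell)\otimes_{\bZ}\bF_p
\end{equation}
is an isomorphism. In particular, $\dim_{\bF_p}\Sel(\bQ,E[p])=\nu(d)$.
\end{theorem}

\begin{remark}
In \cite{Sak22} it is also assumed that $p$ is ordinary and divides no Tamagawa
number of $E$. We do not need these conditions, but we claim no novelty for the
statement (compare \cite{Kim,KS}). Under them, \cite[Theorem 1.2]{Sak22} shows that
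a $\delta$-minimal integer exists exactly when the Iwasawa main conjecture holds for
$E$. That is a separate result, which we neither use nor reprove.
\end{remark}

Let us recall the earlier proofs. Kurihara \cite{Kur14} established the injectivity
of \eqref{eq:loc}, and its bijectivity in some cases with $\nu(d)\leq3$. The
difficulty in the surjectivity is that one has to prove that certain Kurihara
numbers are \emph{non-zero}. Sakamoto does this by passing from Kato's Kolyvagin
system, through Stark systems of ranks $1$ and $0$, to a Kolyvagin system of rank
$0$, and then applying the structure theorem of \cite{Sak21}. Independently,
Kim \cite{Kim} obtained the isomorphism for $p\geq5$, and $\nu(d)$ as small as
possible, from the theory of Mazur and Rubin \cite{MR}. Kurihara and Sakamoto
\cite{KS} have recently proved a refinement which allows for Tamagawa factors, again
by means of Stark systems and Kolyvagin systems of rank $0$.

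These proofs all rest on the rigidity of Kolyvagin systems, which comes from the
connectedness of the graph of core vertices \cite[Theorem 4.3.12]{MR}. The proof of
connectedness asks for primes at which four given cohomology classes are non-zero.
Such primes need not exist when $p=3$, so this case has required a separate
treatment (\cite[Appendix A]{Sak22}, \cite{Sak24}).

We replace all of this by one exchange property, Proposition \ref{prop:exchange}. Let
$S(n)$ be the Selmer group of $E[p]$ with the transverse condition at the primes
dividing $n$ (see \S\ref{sec:selmer}). The property says in particular that if
$\kn_d\neq0$, $\ell q\mid d$, and some class in $S(d/\ell)$ is non-zero at $q$, then
$\kn_{d/\ell q}\neq0$. It follows from the global reciprocity law, with at most one
new prime, at which only two classes have to be non-zero. When $d$ is
$\delta$-minimal, it forces the groups $S(d/\ell)$ to lie in $\Sel(\bQ,E[p])$, and
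this gives the surjectivity of \eqref{eq:loc}. In a few more lines it also gives the
following statement, which is what \cite{Sak22} extracts from the structure theory.

\begin{theorem}[{cf.\ \cite[Lemma 4.4]{Sak22}}]\label{thm:rigid}
Suppose that some Kurihara number is non-zero. Then, for every $n\in\cN$, we have
$\kn_n\neq0$ if and only if $S(n)=0$.
\end{theorem}

\begin{remark}
Besides classical facts such as Poitou--Tate duality and the Chebotarev theorem, we
quote two results: the existence of Kato's Euler system (Theorem \ref{thm:kato}) and
the basic local properties of derivative classes (Theorem \ref{thm:rubin}). The
earlier proofs need both of them as well.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Lemma \ref{lem:chev} is the two-class case of
\cite[Proposition 3.6.1]{MR}, and Lemma \ref{lem:vanish} is Kolyvagin's argument.
The use of isotropic lines in Lemma \ref{lem:exist} follows Howard \cite{How}, and
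the importance of self-duality for Theorem \ref{thm:main} was pointed out in
\cite[Remark 4.9]{Sak22}. Inserting an auxiliary prime and removing it later is a
device of \cite[\S4.3]{MR}. The results of \S\ref{sec:const} are known in substance,
and are attributed there. Our contribution is the direct proof of
Proposition \ref{prop:exchange}, and the observation that nothing more is needed.
\end{remark}

In \S\ref{sec:recip} we prove the required facts on Selmer groups. In
\S\ref{sec:const} we construct the derivative classes and relate them to the Kurihara
numbers. In \S\ref{sec:main} we prove the exchange property and the two theorems.

\section{Selmer groups and the reciprocity law}\label{sec:recip}

Put $V:=E[p]$. We write $G_K$ for the absolute Galois group of a field $K$, and
$x_v\in H^1(\bQ_v,V)$ for the localization of $x\in H^1(\bQ,V)$ at a prime $v$. For
$n\in\cN$, let $\bQ(n)$ be the largest $p$-extension of $\bQ$ in $\bQ(\mu_n)$, and put
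\[
G_n:=\Gal(\bQ(n)/\bQ)=\prod_{\ell\mid n}G_\ell .
\]

\subsection{Local conditions}

The cup product and the Weil pairing give a non-degenerate symmetric pairing
$\langle\ ,\ \rangle_v$ on $H^1(\bQ_v,V)$ with values in $\bF_p$. The Kummer image
\[
H^1_f(\bQ_v,V):=E(\bQ_v)\otimes\bF_p
\]
is its own orthogonal complement. At a good prime $v\neq p$ it is the group of
unramified classes, which evaluation at the Frobenius $\Fr_v$ identifies with
$V/(\Fr_v-1)V$. By (a) and (c), $H^1_f(\bQ_p,V)$ is a line.

For $\ell\in\cP$, the action of $\Fr_\ell$ on $V$ is unipotent and non-trivial. The
field $\bQ(\ell)_\ell:=\bQ(\ell)\otimes\bQ_\ell$ is totally ramified over $\bQ_\ell$
with group $G_\ell$. As in \cite{MR}, the transverse subgroup is
\[
H^1_{\rm tr}(\bQ_\ell,V):=\ker\bigl(H^1(\bQ_\ell,V)\longrightarrow H^1(\bQ(\ell)_\ell,V)\bigr).
\]

\begin{lemma}\label{lem:local}
For $\ell\in\cP$, the space $H^1(\bQ_\ell,V)$ is a plane with exactly two isotropic
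lines, namely $H^1_f(\bQ_\ell,V)$ and $H^1_{\rm tr}(\bQ_\ell,V)$. These lines pair
non-trivially with each other.
\end{lemma}

\begin{proof}
The space is a plane because the line $H^1_f(\bQ_\ell,V)$ is its own orthogonal
complement. Inflation identifies $H^1_{\rm tr}(\bQ_\ell,V)$ with
$\Hom(G_\ell,V^{\Fr_\ell=1})$. This is a line whose non-zero elements are ramified,
and it is isotropic because the Weil pairing is trivial on the line $V^{\Fr_\ell=1}$.
If $x$ and $y$ span the two lines, then $\langle x,y\rangle_\ell\neq0$ by
non-degeneracy, and $\langle ax+by,ax+by\rangle_\ell=2ab\langle x,y\rangle_\ell$.
\end{proof}

\subsection{Selmer groups}\label{sec:selmer}

For $n\in\cN$, put
\[
S(n):=\{c\in H^1(\bQ,V)\mid c_\ell\in H^1_{\rm tr}(\bQ_\ell,V)\text{ for }\ell\mid n,\
c_v\in H^1_f(\bQ_v,V)\text{ for }v\nmid n\}.
\]
Thus $S(1)=\Sel(\bQ,E[p])$. Let $S^v(n)$ be the group obtained by dropping the
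condition at the prime $v$. For $m,n\in\cN$, put
\[
m*n:=mn/\gcd(m,n)^2 .
\]
This is the product of the primes at which the conditions defining $S(m)$ and $S(n)$
differ. The operation $*$ is commutative and associative, and $n*n=1$. For
$x\in H^1(\bQ,V)$, we define a subset $Z(x)$ of $\cP\cup\{p\}$ by
\[
\ell\in Z(x)\iff x_\ell\neq0\quad(\ell\in\cP),
\qquad\quad
p\in Z(x)\iff x_p\notin H^1_f(\bQ_p,V).
\]

\begin{definition}
Let $x\in S^p(n)$ and $c\in S(m)$. A prime $v$ \emph{contributes} to the pair $(x,c)$
if $v$ divides $p\cdot(m*n)$, $v\in Z(x)$ and $c_v\neq0$.
\end{definition}

\begin{lemma}[reciprocity]\label{lem:recip}
The number of primes contributing to $(x,c)$ is never equal to one.
\end{lemma}

\begin{proof}
Since $H^1(\bR,V)=0$, the global reciprocity law reads
$\sum_v\langle x_v,c_v\rangle_v=0$, where $v$ runs over the primes. It suffices to
see that the term at $v$ is non-zero exactly when $v$ contributes. If
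$v\nmid p\cdot(m*n)$, then $x_v$ and $c_v$ lie in the same isotropic subspace. If
$v\mid m*n$, then they lie on the two different lines of Lemma \ref{lem:local}. If
$v=p$, then $c_p$ lies on the line $H^1_f(\bQ_p,V)$, which is its own orthogonal
complement.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $n\in\cN$ and $\ell\in\cP$. If $S(n)=0$, then $S(n*\ell)\neq0$, and every non-zero
$c\in S(n*\ell)$ has $c_\ell\neq0$.
\end{lemma}

\begin{proof}
Each local condition of $S(n)$ is its own orthogonal complement. By Poitou--Tate
duality \cite[Theorem 2.3.4]{MR}, so is the image of $S^\ell(n)$ in
$H^1(\bQ_\ell,V)$. This image is therefore one of the two isotropic lines. As
$S(n)=0$, it is not the line prescribed for $S(n)$, so $S(n*\ell)=S^\ell(n)\neq0$. A
class $c\in S(n*\ell)$ with $c_\ell=0$ lies in $S(n)$, and hence is zero.
\end{proof}

\subsection{Choice of primes}

\begin{lemma}\label{lem:chev}
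For any two non-zero classes $x,y\in H^1(\bQ,V)$, there are infinitely many $r\in\cP$
with $x_r\neq0$ and $y_r\neq0$.
\end{lemma}

\begin{proof}
Put $L:=\bQ(E[p])$, and represent $x$ and $y$ by cocycles. By (b), $\Gal(L/\bQ)$
contains the central element $-1$, so $H^1(\Gal(L/\bQ),V)=0$. Hence $x$ and $y$
restrict to non-zero $G_\bQ$-equivariant homomorphisms $G_L\to V$. These are onto,
because $V$ is irreducible.

Choose $\tau\in G_\bQ$ acting on $V$ as a non-trivial unipotent element. For
$g\in G_L$ we have $x(g\tau)=x(g)+x(\tau)$. So the $g$ with $x(g\tau)\in(\tau-1)V$
form a coset of a subgroup of index $p$ in $G_L$, and likewise for $y$. Since
$p\geq3$, some $g$ lies in neither coset. Let $M\supset L$ be a finite Galois
extension of $\bQ$ through whose group both cocycles factor. By the Chebotarev
theorem, infinitely many good primes $r\neq p$ are unramified in $M$ and have
$g\tau|_M$ as a Frobenius. Such a prime lies in $\cP$, and $x_r$ and $y_r$ are the
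non-zero classes of $x(g\tau)$ and $y(g\tau)$ in $V/(\tau-1)V$.
\end{proof}

\section{Construction of cohomology classes from Kato's Euler system}\label{sec:const}

This section proves the following proposition, which is all that \S\ref{sec:main}
uses about Euler systems and modular symbols.

\begin{proposition}\label{prop:classes}
There are classes $\kappa_n\in S^p(n)$, for $n\in\cN$, such that
\begin{itemize}
\item[(K1)] for $\ell\in\cP$, we have $\ell\in Z(\kappa_n)$ if and only if
$\ell\in Z(\kappa_{n*\ell})$;
\item[(K2)] we have $p\in Z(\kappa_n)$ if and only if $\kn_n\neq0$.
\end{itemize}
\end{proposition}

\subsection{Kato's Euler system}

Fix embeddings of $\overline{\bQ}$ into $\bC$ and $\overline{\bQ}_p$. Let $T$ be the
$p$-adic Tate module of $E$, and let $\log_\omega$ be the logarithm of the formal
group $\widehat E$ attached to a N\'eron differential $\omega$. For $n\in\cN$, let
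$O_n$ be the ring of integers of $\bQ(n)\otimes\bQ_p$. Since $p$ is odd and unramified
in $\bQ(n)$, we have a $G_n$-equivariant isomorphism
$\log_\omega\colon\widehat E(pO_n)\to pO_n$. The sum of the local Tate pairings at the
primes above $p$ is a $G_n$-invariant pairing
\[
(\ ,\ )_n\colon\widehat E(pO_n)\times H^1(\bQ(n),T)\longrightarrow\bZ_p .
\]
With a suitable choice of its sign, the dual exponential map
$\exp^*_\omega\colon H^1(\bQ(n),T)\to\bQ(n)\otimes\bQ_p$ is characterized by
\begin{equation}\label{eq:exp}
(y,z)_n=\Tr_{\bQ(n)\otimes\bQ_p/\bQ_p}\bigl(\log_\omega(y)\exp^*_\omega(z)\bigr).
\end{equation}
For $a$ prime to $n$, let $\sigma_a\in G_n$ be induced by $\zeta\mapsto\zeta^a$ on
$\mu_n$. We view a character $\chi$ of $G_n$ as a Dirichlet character by
$\chi(a):=\chi(\sigma_a)$.

\begin{theorem}[{\cite[Theorems 6.6, 9.7 and 12.5]{Kato}, \cite[Theorem 6.1]{Kataoka}}]\label{thm:kato}
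There is an Euler system for $T$, in the sense of \cite[Definition 2.1.1]{Rub}, whose
members $z_n\in H^1(\bQ(n),T)$ for $n\in\cN$ have the following properties.
\begin{itemize}
\item[(i)] For $\ell\in\cP$ with $\ell\nmid n$, the corestriction of $z_{n\ell}$ to
$\bQ(n)$ is $P_\ell(\sigma_\ell^{-1})z_n$, where
$P_\ell(t):=1-\ell^{-1}a_\ell t+\ell^{-1}t^2$.
\item[(ii)] For every character $\chi$ of $G_n$, we have
\[
\sum_{\sigma\in G_n}\chi(\sigma)\,\sigma(\exp^*_\omega(z_n))
=\frac{L_{pn}(E,\chi,1)}{\Omega_E^+}
\]
in $\overline{\bQ}_p$, where $L_{pn}(E,\chi,s):=\sum_{(k,pn)=1}a_k\chi(k)k^{-s}$.
\end{itemize}
\end{theorem}

The integrality of the classes in this normalization uses (b). See also
\cite[Theorem 2.8]{BH}.

\subsection{Derivative classes}

For $\ell\in\cP$, let $g_\ell:=\sigma_{h_\ell}$, a generator of $G_\ell$, and put
\[
N_\ell:=\sum_{i=0}^{\#G_\ell-1}g_\ell^i,\qquad
D_\ell:=\sum_{i=0}^{\#G_\ell-1}ig_\ell^i,\qquad
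D_n:=\prod_{\ell\mid n}D_\ell .
\]
Then $(g_\ell-1)D_\ell\equiv-N_\ell$ and $P_\ell(t)\equiv(1-t)^2$ modulo $p$. Let
$\bar z_n\in H^1(\bQ(n),V)$ be the reduction of $z_n$. Omitting restriction maps from
the notation, we get from Theorem \ref{thm:kato}(i) that
\begin{equation}\label{eq:norm}
(g_q-1)D_q\bar z_n=-(1-\sigma_q^{-1})^2\,\bar z_{n/q}\qquad\text{for every prime }q\mid n .
\end{equation}
By induction on $\nu(n)$, it follows that $D_n\bar z_n$ is fixed by $G_n$. As $G_n$ is
a $p$-group and $E(\bQ)[p]=0$, we have $E(\bQ(n))[p]=0$. So restriction is an
isomorphism
\begin{equation}\label{eq:res}
H^1(\bQ(m),V)\stackrel{\sim}{\longrightarrow}H^1(\bQ(n),V)^{G_{n/m}}\qquad\text{for }m\mid n .
\end{equation}
We define $\kappa_n\in H^1(\bQ,V)$ to be the class which restricts to $D_n\bar z_n$.

\begin{theorem}[{\cite[Theorems 4.5.1 and 4.5.4]{Rub}}]\label{thm:rubin}
Let $n\in\cN$.
\begin{itemize}
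\item[(i)] For every prime $v\nmid pn$, we have $(\kappa_n)_v\in H^1_f(\bQ_v,V)$.
\item[(ii)] For $\ell\in\cP$ with $\ell\nmid n$, the finite-singular map
\[
H^1_f(\bQ_\ell,V)\cong\frac{V}{(\Fr_\ell-1)V}\xrightarrow{\ \Fr_\ell^{-1}-1\ }
V^{\Fr_\ell=1}\cong\frac{H^1(\bQ_\ell,V)}{H^1_f(\bQ_\ell,V)}
\]
sends $(\kappa_n)_\ell$ to the class of $(\kappa_{n\ell})_\ell$.
\end{itemize}
\end{theorem}

To compare with \cite{Rub}, note that $P_\ell(t)/(t-1)\equiv t-1\pmod p$. Note also
that if $F$ is a finite extension of $\bQ_v$ with $v\neq p$, then $H^1(F,T)$ is the
$p$-adic completion of $E(F)$. In particular, the finite subgroup used in \cite{Rub}
is the Kummer image.

The next lemma is contained in \cite[Appendix A]{MR}. Modulo $p$ it has a quick
direct proof.

\begin{lemma}\label{lem:tr}
For $n\in\cN$ and $\ell\in\cP$ with $\ell\nmid n$, we have
$(\kappa_{n\ell})_\ell\in H^1_{\rm tr}(\bQ_\ell,V)$.
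\end{lemma}

\begin{proof}
Since $p$ is odd, it divides the augmentation of $D_\ell$. So $D_\ell=(g_\ell-1)D'$ in
$\bF_p[G_\ell]$ for some $D'$. We show by induction on $\nu(n)$ that
$y_n:=D'D_n\bar z_{n\ell}$ is fixed by $G_n$. For $q\mid n$, \eqref{eq:norm} gives
\[
(g_q-1)y_n=-(1-\sigma_q^{-1})^2y_{n/q}.
\]
As $y_{n/q}$ is fixed by $G_{n/q}$, we may replace $\sigma_q$ here by its component in
$G_\ell$. The right side is then an $\bF_p[G_\ell]$-multiple of
$(g_\ell-1)^2y_{n/q}=(g_\ell-1)D_{n\ell/q}\bar z_{n\ell/q}=0$, as required.

By \eqref{eq:res}, $y_n$ comes from a class $y\in H^1(\bQ(\ell),V)$, and
$\kappa_{n\ell}$ restricts to $(g_\ell-1)y$. Above $\ell$, the class $z_{n\ell}$ comes
from local points, and so is unramified. The extension $\bQ(n\ell)/\bQ(\ell)$ is also
unramified there. Hence the localization of $y$ in $H^1(\bQ(\ell)_\ell,V)$ is
unramified. Since $\bQ(\ell)_\ell/\bQ_\ell$ is totally ramified, every unramified
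class comes from $H^1(\bQ_\ell,V)$, and is therefore killed by $g_\ell-1$.
\end{proof}

\subsection{Modular symbols}

The link between $\kappa_n$ and $\kn_n$ is due to Kim, Kim and Sun \cite{KKS}, who
build on the theses of Grigorov and Williams; see also \cite{Kim,Sak22}. We derive it
by pairing $z_n$ with a local point, a method of Kurihara \cite{Kur02}, Kobayashi
\cite{Kob} and Otsuki \cite{Ots}.

\begin{lemma}\label{lem:delta}
For each $n\in\cN$, there is a generator $b$ of $H^1_f(\bQ_p,V)$ such that
$\kn_n=(-1)^{\nu(n)}\langle b,(\kappa_n)_p\rangle_p$.
\end{lemma}

\begin{proof}
The element $u:=p-a_p\sigma_p+\sigma_p^2$ of the local ring $\bZ_p[G_n]$ has
augmentation $\#E(\bF_p)$, so it is a unit by (c). Let $\eta\in O_n$ be the trace of
$e^{2\pi\sqrt{-1}/n}$ from $\bQ(\mu_n)$ to $\bQ(n)$, and define $y\in\widehat E(pO_n)$
by $\log_\omega(y)=pu^{-1}\eta$. The trace of $y$ to $\widehat E(p\bZ_p)$ has logarithm
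$\pm p/\#E(\bF_p)$, so its class $b$ generates $H^1_f(\bQ_p,V)$. We compare the
following two elements of $\bZ_p[G_n]$:
\[
\Theta:=\sum_{\sigma\in G_n}(\sigma y,z_n)_n\,\sigma,
\qquad
\theta:=\sum_{a\in(\bZ/n)^\times}\frac{\mathrm{Re}([a/n])}{\Omega_E^+}\,\sigma_a .
\]

Let $\chi$ be a character of $G_n$ of conductor $n$, and let
$\tau(\chi)=\sum_\sigma\chi(\sigma)\sigma(\eta)$ be its Gauss sum. Put
$\bar\chi:=\chi^{-1}$. We have $L_{pn}(E,\bar\chi,1)=p^{-1}\bar\chi(u)L(E,\bar\chi,1)$.
Hence \eqref{eq:exp} and Theorem \ref{thm:kato}(ii) give
\begin{align*}
\chi(\Theta)
&=\Bigl(\sum_\sigma\chi(\sigma)\,\sigma(\log_\omega(y))\Bigr)
\Bigl(\sum_\sigma\bar\chi(\sigma)\,\sigma(\exp^*_\omega(z_n))\Bigr)\\
&=\frac{p\,\tau(\chi)}{\bar\chi(u)}\cdot\frac{L_{pn}(E,\bar\chi,1)}{\Omega_E^+}
=\frac{\tau(\chi)L(E,\bar\chi,1)}{\Omega_E^+}=\chi(\theta).
\end{align*}
The last equality is Birch's formula for the even primitive character $\chi$ (see
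\cite[\S1]{MT}). Let $I\subset\bZ_p[G_n]$ be the ideal generated by the $N_\ell$ with
$\ell\mid n$. The ring $\bZ_p[G_n]/I=\bigotimes_{\ell\mid n}\bZ_p[G_\ell]/(N_\ell)$ is
free over $\bZ_p$, and the characters which factor through it are those of conductor
$n$. Therefore $\Theta-\theta\in I$.

Define a $\bZ_p$-linear map $\partial\colon\bZ_p[G_n]\to\bF_p$ by
$\partial(\sigma_a):=\prod_{\ell\mid n}\dlog_\ell(a)$. It kills $I$, because $p$
divides $\sum_{i=0}^{\#G_\ell-1}i$. Moreover $D_n\equiv\sum_\sigma\partial(\sigma)\sigma$
modulo $p$, and $\partial(\sigma^{-1})=(-1)^{\nu(n)}\partial(\sigma)$. Thus, in $\bF_p$,
\[
\kn_n=\partial(\theta)=\partial(\Theta)
=\sum_\sigma\partial(\sigma)\,(y,\sigma^{-1}z_n)_n=(-1)^{\nu(n)}(y,D_nz_n)_n .
\]
Since $D_n\bar z_n$ is the restriction of $\kappa_n$, the projection formula shows that
$(y,D_nz_n)_n$ reduces to $\langle b,(\kappa_n)_p\rangle_p$.
\end{proof}

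\begin{proof}[Proof of Proposition \ref{prop:classes}]
We have $\kappa_n\in S^p(n)$ by Theorem \ref{thm:rubin}(i) and Lemma \ref{lem:tr}. In
(K1) we may assume $\ell\nmid n$, by symmetry. The map in Theorem \ref{thm:rubin}(ii)
is bijective, as $\Fr_\ell$ is a non-trivial unipotent element. So
$(\kappa_n)_\ell=0$ if and only if the transverse class $(\kappa_{n\ell})_\ell$ lies in
$H^1_f(\bQ_\ell,V)$, that is, if and only if it is zero. Finally, (K2) follows from
Lemma \ref{lem:delta}, because $H^1_f(\bQ_p,V)$ is its own orthogonal complement.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The exchange property}

We make the convention
\[
n*p:=n\qquad(n\in\cN),
\]
so that (K1) holds, trivially, for the prime $p$ too.

Suppose that $\kn_d\neq0$, and let $c\in H^1(\bQ,V)$ be non-zero. By (K2) we have
$p\in Z(\kappa_d)$, and in particular $\kappa_d\neq0$. If $c_p\neq0$, put $r:=p$. If
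$c_p=0$, let $r$ be any of the infinitely many primes which Lemma \ref{lem:chev}
provides for $\kappa_d$ and $c$. We call $r$ an \emph{auxiliary prime} for $(d,c)$. In
both cases,
\begin{equation}\label{eq:aux}
r\in Z(\kappa_{d*r}),\qquad c_r\neq0,\qquad\text{and}\qquad c_p=0\ \text{ unless }\ r=p,
\end{equation}
where the first property follows from $r\in Z(\kappa_d)$ and (K1).

\begin{lemma}\label{lem:vanish}
If $\kn_d\neq0$, then $S(d)=0$.
\end{lemma}

\begin{proof}
Suppose that $c\in S(d)$ is non-zero, and let $r$ be an auxiliary prime for $(d,c)$. By
\eqref{eq:aux}, exactly one prime contributes to $(\kappa_{d*r},c)$, namely $r$. This
contradicts Lemma \ref{lem:recip}.
\end{proof}

\begin{proposition}\label{prop:exchange}
Let $d\in\cN$ satisfy $\kn_d\neq0$, let $\ell,q\in\cP$ be distinct, and put
$e:=d*\ell*q$. If there is a class $c\in S(d*\ell)$ with $c_q\neq0$, then
$\kn_e\neq0$.
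\end{proposition}

\begin{proof}
We have $S(d)=0$ by Lemma \ref{lem:vanish}. By Lemma \ref{lem:exist}, $c_\ell\neq0$, and
there is a class $c'\in S(d*q)$ with $c'_q\neq0$. Only $\ell$ and $q$ can contribute to
$(c,c')$, and $q$ does. So $c'_\ell\neq0$ by Lemma \ref{lem:recip}. Thus
\[
c_\ell,\ c_q,\ c'_\ell,\ c'_q\ \text{ are all non-zero},
\]
and the situation is symmetric in $(\ell,c)$ and $(q,c')$. After interchanging them if
necessary, we may assume that $c_p=0$ implies $c'_p=0$. Choose an auxiliary prime
$r\notin\{\ell,q\}$ for $(d,c)$. Unless $r=p$, we have $c_p=c'_p=0$, and then $p$
contributes to none of the four pairs below.

We now move along the integers
\[
d,\qquad d*r,\qquad n:=d*r*\ell,\qquad n*q=e*r,\qquad e,
\]
applying Lemma \ref{lem:recip} four times.
\begin{itemize}
\item[(1)] Only $r$ and $\ell$ can contribute to $(\kappa_{d*r},c)$, and $r$ does by
\eqref{eq:aux}. Hence $\ell\in Z(\kappa_{d*r})$, and $\ell\in Z(\kappa_n)$ by (K1).
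\item[(2)] Only $r$ can contribute to $(\kappa_n,c)$, so it does not. As $c_r\neq0$, we
get $r\notin Z(\kappa_n)$.
\item[(3)] Only $r$, $\ell$ and $q$ can contribute to $(\kappa_n,c')$. By (1) and (2),
$\ell$ does and $r$ does not. Hence $q\in Z(\kappa_n)$, and $q\in Z(\kappa_{e*r})$ by
(K1).
\item[(4)] Only $q$ and $r$ can contribute to $(\kappa_{e*r},c)$, and $q$ does by (3).
Hence $r\in Z(\kappa_{e*r})$, and $r\in Z(\kappa_e)$ by (K1).
\end{itemize}
In particular, $\kappa_e\neq0$.

Suppose that $\kn_e=0$. By (K2), $p\notin Z(\kappa_e)$, that is, $\kappa_e\in S(e)$.
Then only $q$ can contribute to $(\kappa_e,c)$, and only $\ell$ can contribute to
$(\kappa_e,c')$. By Lemma \ref{lem:recip}, $\kappa_e$ vanishes at $q$ and at $\ell$.
Hence $\kappa_e\in S(d)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $d$ be $\delta$-minimal. The kernel of \eqref{eq:loc} is contained in $S(d)$, which
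is zero by Lemma \ref{lem:vanish}.

Let $\ell\mid d$. By Lemma \ref{lem:exist}, there is a class $c\in S(d/\ell)$ with
$c_\ell\neq0$. For every prime $q\mid d/\ell$ we have $\kn_{d/\ell q}=0$ by minimality,
and so $c_q=0$ by Proposition \ref{prop:exchange}. Therefore $c\in\Sel(\bQ,E[p])$, and
its image under \eqref{eq:loc} spans the one-dimensional summand
$E(\bQ_\ell)\otimes\bF_p$. As $\ell$ was arbitrary, \eqref{eq:loc} is surjective.
\qed

\subsection{Proof of Theorem \ref{thm:rigid}}

One implication is Lemma \ref{lem:vanish}. For the other, let $S(n)=0$, and choose
$d\in\cN$ with $\kn_d\neq0$ and $\nu(d*n)$ as small as possible. Suppose that $d\neq n$,
and take a prime $\ell\mid d*n$. By Lemmas \ref{lem:vanish} and \ref{lem:exist}, there is
a non-zero class $c\in S(d*\ell)$. Since $c\notin S(n)$, we have $c_q\neq0$ for some
prime $q$ dividing $d*\ell*n=(d*n)/\ell$. By Proposition \ref{prop:exchange},
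$e:=d*\ell*q$ satisfies $\kn_e\neq0$. But $\nu(e*n)=\nu(d*n)-2$, contrary to the choice
of $d$. Hence $d=n$.
\qed

\end{document}
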